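\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\reg}{{\textup{reg}}}
\newcommand{\Step}[1]{\par\medskip\noindent\textbf{Step #1}:\enspace}

\begin{document}

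\title[Images of a Very General Hypersurface]
{Proper Images of a Very General Hypersurface are Fano}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\mathbb{P}^{n+1}$ be a very general complex hypersurface of degree $d\ge3$ and dimension $n\ge3$, and let $f:X\to Y$ be a finite morphism of degree at least $2$ onto a normal variety. We prove that $Y$ is a klt Fano variety, which was previously known when $\deg f$ is large. Moreover, $Y$ satisfies Bott vanishing and has the Hodge numbers of $\mathbb{P}^n$. We also prove that $\deg f\ge d$, with equality only for projection from a point. As an application, the only smooth fourfolds onto which a very general hypersurface in $\mathbb{P}^5$ maps are itself and $\mathbb{P}^4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{section:introduction}

Lazarsfeld~\cite{Laz} proved that the only smooth variety of positive dimension onto which $\PP^n$ maps is $\PP^n$, and Paranjape and Srinivas~\cite{PS} proved that a smooth quadric of dimension $n\ge3$ maps only onto itself and onto $\PP^n$. Special hypersurfaces of higher degree have many other images. Amerik~\cite{Am} investigated whether these all disappear when the hypersurface is very general, as extra divisor classes do in the Noether--Lefschetz theorem, and she obtained results for surfaces and threefolds.

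Lee, Luo, and Zhang~\cite{LLZ} took up the problem in all dimensions, allowing the image $Y$ to be any normal variety. They showed that $Y$ is klt and that one of $K_Y$ and $-K_Y$ is ample. They excluded the first alternative when the degree of the map exceeds a constant depending on the dimension and degree of the hypersurface~\cite[Theorem~1.2]{LLZ}. Whether an image can have ample canonical class was left open. We show here that it cannot.

We work over $\CC$, and we use the following notation throughout:
\[
\begin{array}{cl}
  n,\ d & \text{integers with $n\ge3$ and $d\ge3$,}\\
  S=\bigoplus S_j & \text{the polynomial ring $\CC[x_0,\ldots,x_{n+1}]$,}\\
  X=\{F=0\} & \text{a smooth hypersurface of degree $d$ in $\PP^{n+1}$,}\\
  H & \text{the hyperplane class, which generates $\Pic X$.}
\end{array}
\]

\begin{definition}
We call $X$ \emph{very general} if the coefficients of $F$ are algebraically independent over $\QQ$. This removes countably many proper closed subsets from the space of hypersurfaces.
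\end{definition}

\begin{definition}
A \emph{proper image} of $X$ is a surjective morphism $f:X\to Y$ such that $Y$ is a normal projective variety of positive dimension and $f$ is not an isomorphism. Since $\Pic X=\ZZ H$, such a map is finite of degree at least $2$. We denote its ramification divisor by $\Ram_f$ and define the integer $r(f)\ge0$ by
\[
  \Ram_f\sim K_X-f^*K_Y\sim r(f)H.
\]
\end{definition}

For a Weil divisor $A$ on $Y$, we write $\Omega_Y^{[p]}(A)$ for the double dual of $\Omega_Y^p\otimes\Ocal_Y(A)$. Our main result is the following.

\begin{theorem}
\label{theorem:main}
Let $X$ be very general, and let $f:X\to Y$ be a proper image.
\begin{itemize}
\item[\textup{(a)}]
$Y$ is a $\QQ$-factorial klt Fano variety. More precisely, $r(f)\ge d-1$, so $f^*(-K_Y)\sim mH$ with $m\ge n+1$.
\item[\textup{(b)}]
$Y$ satisfies Bott vanishing, that is,
\[
  H^q\bigl(Y,\Omega_Y^{[p]}(A)\bigr)=0
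\]
for all $q>0$, all $p\ge0$, and all ample Weil divisors $A$. Further, $H^q(Y,\Omega_Y^{[p]})$ is zero for $p\ne q$ and has dimension one for $0\le p=q\le n$.
\item[\textup{(c)}]
$\deg f\ge d$. Equality holds if and only if $Y\cong\PP^n$ and $f$ is the projection from a point of $\PP^{n+1}\smallsetminus X$.
\end{itemize}
\end{theorem}

Both inequalities are sharp. Part~(c) improves the bound $\deg f\ge d-n$ that was known for $X$ of general type, and it confirms an expectation stated in~\cite[Remark~1.5]{LLZ}. For smooth targets, part~(b) sharpens Amerik's result that $Y$ has the Hodge numbers of either $X$ or $\PP^n$~\cite[Corollary~2.2]{Am}. It also allows us to solve her problem in dimension four.

\begin{theorem}
\label{theorem:fourfolds}
Let $X\subset\PP^5$ be very general, and let $f:X\to Y$ be a proper image with $Y$ smooth. Then $Y\cong\PP^4$.
\end{theorem}

In particular, Conjecture~1.1 of~\cite{LLZ}, which predicts this conclusion when $\deg f$ is large, holds for $n=4$ with no condition on $\deg f$. We do not determine the smooth images for $n\ge5$. Theorem~\ref{theorem:main} reduces that problem to a question in which hypersurfaces no longer appear.

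\begin{question}
\label{question:bott}
Is $\PP^n$ the only Fano manifold that has the Hodge numbers of $\PP^n$ and satisfies Bott vanishing?
\end{question}

\begin{remark}
The answer is yes for $n=3$ by work of Kawakami and Totaro~\cite{KT}, and yes for $n=4$ by Proposition~\ref{prop:fourfolds} below. Bott vanishing for Fano fourfolds of Picard number one was studied earlier in~\cite{KT} for index greater than one, and in~\cite{Wang} for the known families of index one. As noted in~\cite{KT}, Fano manifolds with Bott vanishing are rigid, so there are finitely many in each dimension. Hence, for every $n$, the smooth proper images of very general hypersurfaces belong to a finite list that does not depend on $d$.
\end{remark}

\begin{remark}
The proof starts from the fact that a rational function on $X$ with poles bounded by $\Ram_f$ has constant trace. Since $\Ram_f$ moves in a large linear system, many such functions have trace zero. We multiply Kodaira--Spencer cocycles by these functions and average over the fibers of $f$, and we find that $Y$ stays fixed to first order as $X$ varies. The multiplicative relations that we exploit are the ones behind Voisin's twisted vector fields on the universal hypersurface~\cite{Vo96}. The use of traces of differential forms to prove Bott vanishing comes from Kawakami and Totaro~\cite{KT}, who treat maps of arbitrarily large degree. Our proof of~(c) is a Cayley--Bacharach argument in the style of~\cite{BCD}.
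\end{remark}

\begin{remark}
Our results concern morphisms only. We do not address the analogous problem for dominant rational maps, which Lee and Pirola~\cite{LP} solved for surfaces.
\end{remark}

The paper is arranged as follows. Section~\ref{section:examples} gives examples, and Section~\ref{section:lemmas} contains two lemmas on the Jacobian ring. In Section~\ref{section:rigid} we carry out the averaging argument. The three parts of Theorem~\ref{theorem:main} are deduced from it in Sections~\ref{section:fano}, \ref{section:bott}, and~\ref{section:degree}. Theorem~\ref{theorem:fourfolds} is proved in Section~\ref{section:fourfolds}.

\section{Examples of proper images}
\label{section:examples}

\begin{example}
\label{example:projection}
Any $n+1$ forms of degree $a$ with no common zero on $X$ define a proper image $f:X\to\PP^n$ with
\[
  \deg f=a^nd
  \quad\text{and}\quad
  r(f)=d-n-2+(n+1)a.
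\]
For $a=1$ this is the projection from a point outside $X$, and we obtain $\deg f=d$ and $r(f)=d-1$.
\end{example}

\begin{example}
We may follow a map $X\to\PP^n$ by the quotient map for any finite subgroup $\Gamma\subset\operatorname{PGL}_{n+1}(\CC)$. So every $X$ has singular proper images, among them all weighted projective spaces of dimension $n$. If $\Gamma$ acts freely in codimension one, then $r(f)$ is unchanged. Thus the equality $r(f)=d-1$ does not characterize projections.
\end{example}

\begin{example}
Some generality assumption is needed. Squaring the coordinates maps the Fermat hypersurface of degree $d=2e$ onto the Fermat hypersurface of degree $e$, with $\deg f=2^{n+1}$ and $r(f)=n+2$. For large $e$, all three parts of Theorem~\ref{theorem:main} fail for this map.
\end{example}

\section{Two lemmas on the Jacobian ring}
\label{section:lemmas}

In this section $X$ may be any smooth hypersurface. We set
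\[
  J=\Bigl(\frac{\partial F}{\partial x_0},\ldots,\frac{\partial F}{\partial x_{n+1}}\Bigr),
  \qquad R=S/J,
  \qquad \sigma=(n+2)(d-2).
\]
Our assumptions on $n$ and $d$ give
\begin{equation}
\label{eqn:sigma}
  \sigma-(2d-2)=nd-2n-2>0.
\end{equation}
Macaulay's theorem~\cite[Chapter~6]{Vo} implies that
\begin{equation}
\label{eqn:macaulay}
  \text{if $0\ne Q\in R_j$ and $j+d\le\sigma$, then $R_d\cdot Q\ne0$.}
\end{equation}

Let $h\in H^1(X,\Omega_X^1)$ be the class of $H$, and let $\xi\in H^1(X,T_X(-d))$ be the class of the normal sequence
\begin{equation}
\label{eqn:normal}
  0\longrightarrow T_X\longrightarrow T_{\PP^{n+1}}|_X\longrightarrow\Ocal_X(d)\longrightarrow0.
\end{equation}
For $P\in S_d$, the class $P\xi\in H^1(X,T_X)$ is the image of $P$ under the connecting map. We put
\[
  j(q,m)=(q+1)d-n-2+m.
\]
Since $\bigwedge^qT_X\otimes K_X\cong\Omega_X^{n-q}$, we have maps
\[
  \epsilon_{q,m}:S_{j(q,m)}\longrightarrow H^q\bigl(X,\Omega_X^{n-q}(m)\bigr),
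  \qquad Q\longmapsto Q\xi^q.
\]
Up to sign, contraction with $P\xi$ sends $\epsilon_{q,m}(Q)$ to $\epsilon_{q+1,m}(PQ)$.

The first lemma is the standard twisted form of Griffiths' description of the cohomology of $X$; see~\cite[Satz~8.11]{Fl} and~\cite[Chapter~6]{Vo}.

\begin{lemma}
\label{lemma:griffiths}
Let $m\in\ZZ$.
\begin{itemize}
\item[\textup{(a)}]
For $1\le q\le n$, the kernel of $\epsilon_{q,m}$ is $J_{j(q,m)}$.
\item[\textup{(b)}]
For $1\le q\le n-1$, the map $\epsilon_{q,m}$ is surjective unless $(q,m)=(n/2,0)$. In that case its image is the primitive cohomology, which is a complement to $\CC h^{n/2}$.
\item[\textup{(c)}]
For $1\le q\le n-1$ and $p+q\ne n$, the group $H^q(X,\Omega_X^p(m))$ is zero unless $p=q$ and $m=0$. In that case it is spanned by $h^q$.
\end{itemize}
\end{lemma}

\begin{proof}
We recall the argument. The case $q=1$ of (a) and (b) is the cohomology sequence of a twist of~\eqref{eqn:normal}, since $H^1(X,T_{\PP^{n+1}}(t)|_X)=0$ for all $t$. The remaining assertions follow by induction from the sequences
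\[
  0\longrightarrow\Omega_X^{p-1}(m-d)\longrightarrow\Omega_{\PP^{n+1}}^p(m)|_X\longrightarrow\Omega_X^p(m)\longrightarrow0,
\]
whose connecting maps are contraction with $\xi$. By Bott's formulas, for $1\le q\le n-1$ the group $H^q$ of the middle term vanishes unless $(p,m)$ is $(q,0)$ or $(q+1,d)$. In these two cases it has dimension one, and it is identified with $\CC h^q$ by the restriction map and the connecting map to $H^{q+1}(\PP^{n+1},\Omega^{q+1}_{\PP^{n+1}})$, respectively. So the exceptions contribute exactly the powers of $h$.
\end{proof}

\begin{lemma}
\label{lemma:hyperplane}
Let $r\ge1$, and let $W\subset S_r$ be a subspace of codimension one. Then
\[
  W\cdot S_d+J_{r+d}=S_{r+d}.
\]
\end{lemma}

\begin{proof}
Write $W=\ker\tau$, and suppose that a non-zero functional $\lambda$ on $S_{r+d}$ kills the left-hand side. Choose $P_0\in S_{d-1}$ so that the functional $\lambda'(Q)=\lambda(P_0Q)$ on $S_{r+1}$ is non-zero. Since $\lambda'$ kills $W\cdot S_1$, there is a non-zero functional $c$ on $S_1$ with
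\[
  \lambda'(s\ell)=\tau(s)c(\ell)\quad\text{for all $s\in S_r$ and $\ell\in S_1$.}
\]
The functional $c$ is evaluation at a non-zero vector $v\in\CC^{n+2}$. Hence $\lambda'$ kills $S_r\cdot\ker c$, which is the space of all forms of degree $r+1$ vanishing at $v$. So $\lambda'$ is a multiple of evaluation at $v$, and the displayed formula shows that the same is true of $\tau$.

Therefore $W\cdot S_d$ consists of all forms of degree $r+d$ vanishing at $v$. As $X$ is smooth, some element of $J_{r+d}$ does not vanish at $v$. This forces $\lambda=0$, a contradiction.
\end{proof}

\section{Proper images are rigid}
\label{section:rigid}

From now on $X$ is very general and $f:X\to Y$ is a proper image. We write $k=\deg f$ and $r=r(f)$, and we choose $G\in S_r$ whose divisor on $X$ is $\Ram_f$.

We regard $\CC(Y)$ as a subfield of $\CC(X)$ and let
\[
  E=\tfrac1k\Tr:\CC(X)\longrightarrow\CC(Y).
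\]
This is a $\CC(Y)$-linear projection. The divisor $\Ram_f$ is the different of $f$, so $E$ maps $f_*\Ocal_X(\Ram_f)$ into $\Ocal_Y$ in codimension one. Since $Y$ is normal, it does so everywhere. In particular, we obtain a linear functional
\begin{equation}
\label{eqn:tau}
  \tau:S_r\longrightarrow H^0(Y,\Ocal_Y)=\CC,\qquad\tau(s)=E(s/G),
\end{equation}
with $\tau(G)=1$.

We need two sheaves of $\CC$-linear derivations on $Y$:
\[
  T_Y=\Der_\CC(\Ocal_Y,\Ocal_Y)
  \quad\text{and}\quad
  \Tcal=\Der_\CC(\Ocal_Y,f_*\Ocal_X).
\]
A section of $\Tcal$ extends uniquely to a derivation of $\CC(X)$. Cramer's rule, applied over $Y_\reg$, shows that the resulting rational vector field has poles bounded by $\Ram_f$. Thus there are inclusions
\begin{equation}
\label{eqn:inclusions}
  T_Y\subset\Tcal,\qquad f_*T_X\subset\Tcal\subset f_*\bigl(T_X(\Ram_f)\bigr).
\end{equation}

\begin{proposition}
\label{prop:rigid}
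We have $H^1(Y,T_Y)=0$. Moreover, for every $P\in S_d$, the class $P\xi\in H^1(X,T_X)=H^1(Y,f_*T_X)$ maps to zero in $H^1(Y,\Tcal)$.
\end{proposition}

\begin{proof}
\Step{1}
We show that $r\ge1$, by the argument used in~\cite[Section~2]{LLZ}. If $r=0$, then purity of the branch locus says that $f$ is \'etale over $Y_\reg$. The complement of $f^{-1}(Y_\reg)$ has codimension at least two in the simply connected manifold $X$. So $f^{-1}(Y_\reg)$ is simply connected, and $f$ is a Galois cover over $Y_\reg$. The deck transformations extend to $X$, which is the normalization of $Y$ in $\CC(X)$. But $X$ has no non-trivial automorphisms~\cite{MM}, while $k\ge2$.

\Step{2}
If $v$ is a local section of $f_*(T_X(\Ram_f))$, then $g\mapsto E(v(g))$ is a derivation of $\Ocal_Y$. This defines a map
\[
  f_*\bigl(T_X(\Ram_f)\bigr)\longrightarrow T_Y,
\]
which is a left inverse to the inclusion given by~\eqref{eqn:inclusions}. We identify $T_X(r)$ with $T_X(\Ram_f)$ through division by $G$, and we let $\Lambda$ be the composition
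\[
  \Lambda:S_{r+d}\xrightarrow{\;Q\mapsto Q\xi\;}H^1\bigl(X,T_X(r)\bigr)\longrightarrow H^1(Y,T_Y).
\]
The case $q=1$ of Lemma~\ref{lemma:griffiths} shows that $\Lambda$ is surjective and kills $J_{r+d}$.

\Step{3}
We construct a cocycle representing $P\xi$ for a given $P\in S_d$. Because the coefficients of $F$ are algebraically independent, there is a derivation $\partial$ of the field $\CC$ which, applied coefficientwise, sends $F$ to $-P$. Acting on coefficients, $\partial$ also defines a derivation of $\Ocal_{\PP^{n+1}}$.

Cover $Y$ by affine open sets $V_i$, and put $U_i=f^{-1}(V_i)$. Each $U_i$ is smooth and affine, so $\partial$ extends from $\CC$ to a derivation $D_i$ of $\Ocal(U_i)$. The rule
\[
  a_i(g)=D_i(g|_X)-(\partial g)|_X,\qquad g\in\Ocal_{\PP^{n+1}},
\]
is a $\CC$-linear derivation, hence a section of $T_{\PP^{n+1}}|_{U_i}$. It sends $F/x_l^d$ to $P/x_l^d$, so it lifts the section $P$ of $\Ocal_X(d)$ in~\eqref{eqn:normal}. Consequently $P\xi$ is represented by the \v{C}ech cocycle
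\[
  a_i-a_j=D_i-D_j.
\]

\Step{4}
We prove that $\Lambda=0$. For $s\in S_r$, define
\[
  w_i:\Ocal(V_i)\longrightarrow\Ocal(V_i),\qquad
  w_i(g)=E\Bigl(\frac sG\,D_i(g)\Bigr).
\]
This is a derivation because $E$ is $\CC(Y)$-linear, and $\Lambda(sP)$ is the class of the cocycle $w_i-w_j$. On a constant $c\in\CC$ we have
\[
  w_i(c)=\tau(s)\,\partial c.
\]
So if $\tau(s)=0$, then each $w_i$ is a section of $T_Y$, and the cocycle is a coboundary. Hence $\Lambda$ kills $(\ker\tau)\cdot S_d$ as well as $J_{r+d}$. Since $r\ge1$, Lemma~\ref{lemma:hyperplane} gives $\Lambda=0$. In particular $H^1(Y,T_Y)=0$.

\Step{5}
Now take $s=G$ in Step~4. Then $w_i$ and $D_i$ agree on constants, so $\theta_i=D_i-w_i$ lies in $\Tcal(V_i)$. We have
\[
  D_i-D_j=(\theta_i-\theta_j)+(w_i-w_j).
\]
The first term is a coboundary in $\Tcal$, and the second is a coboundary in $T_Y\subset\Tcal$. Thus $P\xi$ maps to zero in $H^1(Y,\Tcal)$.
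\end{proof}

\section{Proof that proper images are Fano}
\label{section:fano}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}(a)}]
Let $P\in S_d$. By Proposition~\ref{prop:rigid} and~\eqref{eqn:inclusions}, the class $P\xi$ maps to zero in $H^1(X,T_X(\Ram_f))$. In other words, $GP\xi=0$ in $H^1(X,T_X(r))$, and Lemma~\ref{lemma:griffiths}(a) gives $GP\in J$. Hence
\[
  R_d\cdot G=0\quad\text{in $R$.}
\]

Suppose that $r\le d-2$. Then $G\ne0$ in $R$, since $J$ is generated in degree $d-1$. Also $r+d\le2d-2<\sigma$ by~\eqref{eqn:sigma}. This contradicts~\eqref{eqn:macaulay}, so $r\ge d-1$. It follows that
\[
  f^*(-K_Y)\sim(r-d+n+2)H\quad\text{with}\quad r-d+n+2\ge n+1.
\]
A normal finite image of a smooth variety is $\QQ$-factorial and klt; see \cite[Lemma~5.16 and Proposition~5.20]{KM}. Since $f$ is finite and surjective, $-K_Y$ is ample.
\end{proof}

\section{Proper images satisfy Bott vanishing}
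\label{section:bott}

The trace extends $\CC(Y)$-linearly to rational differential forms, and it sends regular forms to forms that are regular on $Y_\reg$. As in~\cite[Section~2]{KT}, it gives for each Weil divisor $A$ on $Y$ a splitting
\[
  f_*\bigl(\Omega_X^p(f^*A)\bigr)=\Omega_Y^{[p]}(A)\oplus\Kcal^p(A),
\]
where $\Kcal^p(A)$ is the subsheaf of forms of trace zero. If $f^*A\sim mH$, we may therefore regard
\[
  V^{p,q}(A):=H^q\bigl(Y,\Omega_Y^{[p]}(A)\bigr)
\]
as a direct summand of $H^q(X,\Omega_X^p(m))$.

\begin{lemma}
\label{lemma:summands}
Let $A$ be a Weil divisor on $Y$.
\begin{itemize}
\item[\textup{(a)}]
Serre duality on $X$ restricts to a perfect pairing between $V^{p,q}(A)$ and $V^{n-p,n-q}(-A)$.
\item[\textup{(b)}]
For $P\in S_d$ and $p\ge1$, contraction with $P\xi$ kills $V^{p,q}(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a)\enspace Both $H^n(X,\omega_X)$ and $H^n(Y,\omega_Y)$ have dimension one, so $H^n(Y,\Kcal^n(0))=0$. The wedge product of a form on $Y$ with a form of trace zero has trace zero. Hence the cohomology of $\Omega_Y^{[p]}(A)$ is orthogonal to that of $\Kcal^{n-p}(-A)$, and the same holds with $(p,A)$ replaced by $(n-p,-A)$. So the Serre pairing is the direct sum of two pairings, each of which must be perfect.

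(b)\enspace Let $\theta$ be a local section of $\Tcal$ and $\alpha$ a local section of $\Omega_Y^{[p]}(A)$. Over $Y_\reg$, after trivializing $A$, we can write $\alpha$ locally as a sum of terms $g_0\,dg_1\wedge\cdots\wedge dg_p$ with $g_i\in\Ocal_Y$. The functions $\theta(g_i)$ are regular on $X$. So the contraction of $f^*\alpha$ with $\theta$ is regular over $Y_\reg$, and by Hartogs' theorem it is regular over all of $Y$. Thus contraction extends from $f_*T_X$ to a pairing
\[
  \Tcal\otimes\Omega_Y^{[p]}(A)\longrightarrow f_*\bigl(\Omega_X^{p-1}(f^*A)\bigr).
\]
The action of $P\xi$ on $V^{p,q}(A)$ therefore depends only on the image of $P\xi$ in $H^1(Y,\Tcal)$. This image is zero by Proposition~\ref{prop:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}(b)}]
Let $A$ be either ample or zero, so that $m>0$ or $m=0$, respectively. A positive multiple of $H$ is pulled back from $Y$, so $h^q\in V^{q,q}(0)$ for every $q$.

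\Step{1}
Assume that $1\le q\le n-1$ and $p=n-q$. Let $V$ be the intersection of $V^{p,q}(A)$ with the image of $\epsilon_{q,m}$, and let $V'$ be the intersection of $V^{q,p}(-A)$ with the image of $\epsilon_{p,-m}$. By Lemma~\ref{lemma:griffiths}(b), we have $V=V^{p,q}(A)$ and $V'=V^{q,p}(-A)$, except that for $(q,m)=(n/2,0)$ the line $\CC h^{n/2}$ has been split off orthogonally. So $V$ and $V'$ are dual by Lemma~\ref{lemma:summands}(a).

Suppose that $V\ne0$, and take a non-zero element $\epsilon_{q,m}(Q)\in V$. Lemma~\ref{lemma:summands}(b) says that $\epsilon_{q+1,m}(PQ)=0$ for all $P\in S_d$. By Lemma~\ref{lemma:griffiths}(a), this means that $R_d\cdot Q=0$, although $Q\ne0$ in $R$. Then~\eqref{eqn:macaulay} gives
\[
  j(q,m)\ge\sigma-d+1.
\]
The same reasoning applies to the non-zero space $V'$ and gives
\[
  j(n-q,-m)\ge\sigma-d+1.
\]
The left-hand sides of these two inequalities add up to $\sigma$. Hence $\sigma\le2d-2$, contradicting~\eqref{eqn:sigma}. So $V=0$.

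\Step{2}
If $1\le q\le n-1$ and $p+q\ne n$, then the required statement follows directly from Lemma~\ref{lemma:griffiths}(c).

\Step{3}
It remains to treat $q=n$, and also $q=0$ when $A=0$. By Lemma~\ref{lemma:summands}(a), both cases amount to computing
\[
  V^{p,0}(-A)\subset H^0\bigl(X,\Omega_X^p(-m)\bigr).
\]
For $p<n$ and $m>0$, the group on the right vanishes by the Akizuki--Nakano theorem. For $p<n$ and $m=0$, the Lefschetz theorem shows that it vanishes unless $p=0$, when it consists of the constants. Finally,
\[
  V^{n,0}(-A)=H^0\bigl(Y,\Ocal_Y(K_Y-A)\bigr)=0,
\]
because $-K_Y$ is ample by Theorem~\ref{theorem:main}(a).
\end{proof}

\section{Maps of minimal degree are projections}
\label{section:degree}

We have $r+1\ge d$ by Theorem~\ref{theorem:main}(a). In view of Example~\ref{example:projection}, Theorem~\ref{theorem:main}(c) is therefore a consequence of the next proposition.

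\begin{proposition}
If $k\le r+1$, then $k=d$ and $f$ is the projection from a point outside $X$.
\end{proposition}

\begin{proof}
We call a fiber $Z$ of $f$ \emph{good} if it lies over $Y_\reg$ and misses $\Ram_f$, so that it consists of $k$ distinct points. A \emph{secant} of $Z$ is a line through two of these points. For a good fiber, \eqref{eqn:tau} reads
\[
  \tau(s)=\frac1k\sum_{z\in Z}\frac sG(z)\quad\text{for all $s\in S_r$.}
\]
The left-hand side does not depend on $Z$. Hence, if $Z$ and $Z'$ are distinct good fibers, then
\begin{equation}
\label{eqn:CB}
  \begin{tabular}{@{}l@{}}
    no form of degree at most $r$ vanishes\\
    at exactly $2k-1$ of the points of $Z\cup Z'$.
  \end{tabular}
\end{equation}
(A form of smaller degree may be multiplied by a power of a general linear form.)

\Step{1}
Let $Z=\{z_1,\ldots,z_k\}$ and $Z'=\{z_1',\ldots,z_k'\}$ be good fibers, with $Z$ disjoint from the secants of $Z'$. For $2\le i\le k$, the points $z_i,z_i',z_1'$ are not collinear. So there is a linear form $\ell_i$ that vanishes at $z_i$ and $z_i'$ but not at $z_1'$.

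Choose also a linear form $\ell_1$ that vanishes at $z_1$ but not at $z_1'$. Applying~\eqref{eqn:CB} to $\ell_1\cdots\ell_k$ shows that $k>r$. Thus $k=r+1$.

If the lines $\langle z_1,z_2\rangle$ and $\langle z_1',z_2'\rangle$ were skew, then we could choose $\ell_2$ to vanish at $z_1$ as well. The form $\ell_2\cdots\ell_k$ has degree $r$ and would violate~\eqref{eqn:CB}. Since the labeling was arbitrary, every secant of $Z$ meets every secant of $Z'$.

\Step{2}
Fix a good fiber $Z'$ and a second good fiber $Z''$ disjoint from the secants of $Z'$. Choose secants $L'$ of $Z'$ and $L''$ of $Z''$. By Step~1, these distinct lines meet at a point $o$ and span a plane $\Pi$.

A general fiber $Z$ is disjoint from $\Pi$ and from all secants of $Z'$ and $Z''$. Each secant of $Z$ meets both $L'$ and $L''$ without lying in $\Pi$, so it passes through $o$. As $o\notin Z$, the whole of $Z$ lies on one line through $o$.

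\Step{3}
Let $\pi:X\dashrightarrow\PP^n$ be the projection from $o$. It has degree $d$ if $o\notin X$ and degree $d-1$ if $o\in X$. By Step~2, it is constant on the general fiber of $f$, so $\pi^*\CC(\PP^n)\subset\CC(Y)$. Therefore
\[
  k\le\deg\pi\le d\le r+1=k.
\]
Thus $k=d$, the point $o$ is not on $X$, and $\pi^*\CC(\PP^n)=\CC(Y)$. The image of $(f,\pi):X\to Y\times\PP^n$ is then finite and birational over each of the two normal factors. So it is the graph of an isomorphism that identifies $f$ with $\pi$.
\end{proof}

\section{Smooth images of fourfolds}
\label{section:fourfolds}

Theorem~\ref{theorem:fourfolds} follows from Theorem~\ref{theorem:main} and the proposition below. The analysis of the Chern numbers of a fourfold with the rational cohomology of $\PP^4$ goes back to Wilson~\cite{Wi}. We include the short calculation.

\begin{proposition}
\label{prop:fourfolds}
Let $Y$ be a smooth Fano fourfold that has the Hodge numbers of $\PP^4$ and satisfies Bott vanishing. Then $Y\cong\PP^4$.
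\end{proposition}

\begin{proof}
Put $N=c_1^4$ and $M=c_1^2c_2$. We use two theorems on smooth Fano fourfolds of Picard number one.
\begin{itemize}
\item
$N\le625$, with equality only for $\PP^4$ (Hwang~\cite{Hw}).
\item
$T_Y$ is stable (Peternell and Wi\'sniewski~\cite{PW}). Hence the Bogomolov inequality gives $8M\ge3N>0$.
\end{itemize}
The Riemann--Roch theorem gives
\begin{align*}
  720\,\chi(\Ocal_Y)&=-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4,\\
  12\,\chi(\Omega_Y^1)&=48\,\chi(\Ocal_Y)-c_1c_3-2c_4,\\
  24\,\chi(T_Y)&=96\,\chi(\Ocal_Y)+4c_1^4-10c_1^2c_2+10c_1c_3-4c_4.
\end{align*}
The Hodge numbers give $\chi(\Ocal_Y)=1$, $\chi(\Omega_Y^1)=-1$, and $c_4=5$, so $c_1c_3=50$. Since $b_4(Y)=1$, we also have $c_2^2=M^2/N$. The first and third formulas become
\begin{equation}
\label{eqn:chern}
  (3M+2N)^2=N(7N+2025)
  \quad\text{and}\quad
  \chi(T_Y)=24+\frac{2N-5M}{12}.
\end{equation}

Write $N=gw^2$ with $g$ squarefree and $w\ge1$. The first equation shows that $g$ divides $2025$ and that $7w^2+2025/g$ is a square. There are four cases.
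\begin{itemize}
\item
For $g=3$ and $g=5$, this number is congruent to $3$ and to $6$ modulo $7$, respectively, so it is not a square.
\item
For $g=15$ we have $w\le6$, and none of $142$, $163$, $198$, $247$, $310$, $387$ is a square.
\item
For $g=1$, reduction modulo $5$ shows that $w=5u$. Then $u\le5$ and $7u^2+81$ is a square, so $u=3$ or $u=5$.
\end{itemize}
Thus $N=225$ or $N=625$.

Suppose that $N=225$. Since $M>0$, the equations~\eqref{eqn:chern} give $M=150$ and $\chi(T_Y)=-1$. On the other hand, $T_Y\cong\Omega_Y^3(-K_Y)$ has no higher cohomology by Bott vanishing, so $\chi(T_Y)\ge0$. This contradiction shows that $N=625$, and hence $Y\cong\PP^4$.
\end{proof}

\end{document}
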